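\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\OP}{O_{\mathbb P}}
\newcommand{\oP}{o_{\mathbb P}}

\title{A short proof of the component decomposition\\ of the induced-$P_4$-free process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the induced-$P_4$-free process, the pairs of an $n$-element set are offered in
random order, and a pair becomes an edge unless it would create an induced path on
four vertices. Lou, Song and Yan proved that almost every component of the terminal
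graph is a star completed by a smaller copy of the process on its leaves, and they
found the density of the stars of each size. We give a short self-contained proof of
their theorem, based on a count of triangles and one second-moment estimate. The proof
also reduces the error in the star counts from $\oP(n)$ to $\OP(\sqrt n)$, and shows
that the exceptional components have polylogarithmic total size.
\end{abstract}

\section{Introduction}\label{sec:intro}

Since the work of Erd\H{o}s and R\'enyi \cite{ER}, random graphs have often been
studied as processes in which edges arrive one at a time. In a constrained process, an
arriving edge is kept only when it preserves a given property. The best understood
constraints are closed under edge deletion, as in the triangle-free and $H$-free
processes \cite{ESW,Bohman,BK}, and the usual tool for them is the differential
equation method \cite{Kurtz,Wormald,Warnke}. Two processes whose constraints are not
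monotone are the K\H{o}nig process \cite{KKMS} and the induced-$P_4$-free process of
Lou, Song and Yan \cite{LSY}.

This paper concerns the second of these. Put $N=\binom n2$, and list the pairs of
$[n]$ in a uniformly random order $e_1,\dots,e_N$. A pair $e$ is \emph{acceptable} for
a graph $G$ if $G+e$ has no induced $P_4$. The graph $G_0$ has no edges. At step $r+1$
the pair $e_{r+1}$ is \emph{offered}, and $G_{r+1}$ is $G_r+e_{r+1}$ if this pair is
acceptable for $G_r$, and $G_r$ if it is not. The main theorem of \cite{LSY} describes
the components of the terminal graph $G_N$.

The obstacle is that a rejected pair can become acceptable later, so $G_r$ alone does
not determine the law of the next step. In \cite{LSY} this is overcome in three stages.
An auxiliary process of stars is tracked by differential equations. It is then coupled
to the true process, with the discrepancies confined to a growing marked region.
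Finally, a separate analysis deals with the last $o(n)$ isolated vertices and with the
stars in which a pair of leaves was offered too early.

We work with the true process throughout, and replace these stages by two observations.
First, every component has a vertex adjacent to all its other vertices. So a component
is a star with no offered pair of leaves unless it contains a \emph{triangle of offered
pairs}. The first $O(n\log n)$ pairs form only $\OP(\log^3n)$ triangles, and this one
count bounds all the exceptional components. Second, if time runs at a speed
proportional to the number of isolated vertices, then the drift of the component counts
is linear and the total time is bounded. One application of Gronwall's inequality
therefore covers all component sizes and all of the first $O(n\log n)$ steps. By then
no isolated vertex is left, so the vertex sets of the components are final.

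Several ingredients come from \cite{LSY}: the acceptance rule and the availability of
star centres (Propositions~4.1 and~4.2 there), the change of variable and the explicit
solution of the limiting equations (Proposition~4.3 and the proof of Theorem~2.2), the
use of linearly many available centres at late times (Lemma~6.3), and the completion of
a star on its leaves (Lemma~6.7). We prove all that we use. In \cite{LSY} the change of
variable is applied to the limiting equations, whereas we apply it to the random
process. Time changes of this kind were used for other processes by Janson, Luczak and
Windridge \cite{JLW} and by Brightwell, Janson and Luczak \cite{BJL}. Combining a
martingale bound with Gronwall's inequality goes back to Kurtz \cite{Kurtz}; see Warnke
\cite{Warnke} for the discrete form.

Section~\ref{sec:results} states the results, and Section~\ref{sec:prelim} recalls
three standard facts. Section~\ref{sec:evolution} follows the process until its
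isolated vertices have disappeared. Section~\ref{sec:terminal} deduces the theorems.

\section{Main results}\label{sec:results}

We keep the notation of \cite{LSY}. The terminal graph of the process on $\ell$
vertices is $\mathcal G_\ell$, and $\mathcal H_\ell=K_1\vee\mathcal G_\ell$ is
$\mathcal G_\ell$ with one new vertex joined to all the others. The number of vertices
of a component $C$ is $|C|$. Let
\[
\rho_1=\frac{\sqrt2-1}{2}\,e^{-\sqrt2},\qquad
\rho_\ell=e^{-\sqrt2}\left(\frac{(\sqrt2)^\ell}{\ell!}
 -\frac{(\sqrt2)^{\ell+1}}{(\ell+1)!}\right)\quad(\ell\ge2).
\]
Throughout, $n$ is large, logarithms are natural, and
\[
m=\lceil 8n\log n\rceil .
\]
We write $Z_n=\OP(a_n)$ if the sequence $Z_n/a_n$ is tight, and ``w.h.p.''\ for ``with
probability tending to $1$''.

\begin{thm}\label{thm:main}
There is a family $\mathcal S_n$ of components of $G_m$, determined by
$e_1,\dots,e_m$, whose members are stars with at least one leaf, such that the
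following hold.
\begin{enumerate}[label=(\roman*)]
\item If $Y_\ell$ is the number of stars in $\mathcal S_n$ with $\ell$ leaves, then
\[
\sup_{\ell\ge1}|Y_\ell-\rho_\ell n|=\OP(\sqrt n).
\]
\item Each $S\in\mathcal S_n$ has the same vertex set as a component $D_S$ of $G_N$,
and $D_S$ arises from $S$ by an induced-$P_4$-free process on the leaves. Given
$e_1,\dots,e_m$, the graphs $D_S$ are independent, and $D_S$ has the law of
$\mathcal H_\ell$ when $S$ has $\ell$ leaves.
\item The family $\mathcal E_n$ of all other components of $G_N$ satisfies, for each
fixed $q\ge0$,
\[
\sum_{C\in\mathcal E_n}|C|^q=\OP\bigl((\log n)^{q+3}\bigr).
\]
\end{enumerate}
\end{thm}

This contains \cite[Theorem~2.1]{LSY}, where $\ell$ is fixed in (i) and the error terms
in (i) and (iii) are $\oP(n)$. Because (i) is uniform in $\ell$, we also get
\cite[Theorem~2.3]{LSY} with a rate of convergence.

\begin{thm}\label{thm:additive}
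Let $\phi$ be a real graph parameter with $|\phi(D)|\le a|D|^q$ for all connected
graphs $D$, where $a,q\ge0$ are constants. Then, summing over the components $D$
of $G_N$,
\[
\sum_D\phi(D)=n\sum_{\ell\ge1}\rho_\ell\,\E\phi(\mathcal H_\ell)
 +\OP\bigl(\sqrt n\,(\log n)^{q+1}\bigr),
\]
and the series converges absolutely.
\end{thm}

The limits in \cite[Corollaries~2.1--2.3]{LSY} follow by letting $\phi$ be the
indicator of a fixed connected graph, the number of copies of $K_j$, or the number of
vertices of degree $k$. We record the case of the number of edges.

\begin{cor}\label{cor:edges}
We have $e(G_N)=\kappa n+\OP(\sqrt n\log^3n)$, where
\[
\kappa=1-\frac{1+\sqrt2}{2}\,e^{-\sqrt2}
 +\sum_{\ell\ge1}\rho_\ell\,\E\,e(\mathcal G_\ell)\in(0,\infty).
\]
\end{cor}

\section{Preliminaries}\label{sec:prelim}

Let $\mathcal F_r$ be the $\sigma$-field generated by $e_1,\dots,e_r$. Given
$\mathcal F_r$, the unoffered pairs arrive in uniformly random order. In particular,
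disjoint $\mathcal F_r$-measurable sets of unoffered pairs receive independent uniform
orders.

We use Doob's inequality in the form $\E\max_{r\le m}M_r^2\le4\,\E M_m^2$, for a
square-integrable real martingale $(M_r)$. We also use the discrete Gronwall
inequality.

\begin{lemma}\label{lem:gronwall}
Let $a,c_j,d_j\ge0$. If $d_t\le a+\sum_{j<t}c_jd_j$ for all $0\le t\le r$, then
$d_r\le a\exp(\sum_{j<r}c_j)$.
\end{lemma}

\begin{proof}
Induction on $t$ gives $d_t\le a\prod_{j<t}(1+c_j)$.
\end{proof}

\section{The components and their evolution}\label{sec:evolution}

\subsection{Universal vertices and triangles}

A vertex is \emph{universal} if it is adjacent to every other vertex of its component.
Isolated vertices are universal, and $K_1$ and $K_2$ count as stars. Note that a
universal vertex lies in no induced $P_4$.

\begin{lemma}\label{lem:structure}
The following hold for every $r$.
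\begin{enumerate}[label=(\roman*)]
\item Every component of $G_r$ has a universal vertex.
\item A pair joining two components of $G_r$ is acceptable if and only if one of its
ends is isolated and the other is universal.
\item If $v$ is isolated in $G_r$ and $w\ne v$ is a universal vertex of a star
component, then $vw$ is not among $e_1,\dots,e_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (i) holds for $G_0$. Assume it for $G_r$, and let $xy$ join two components.
If $x$ and $y$ have neighbours $x'$ and $y'$, then $x'xyy'$ is an induced path in
$G_r+xy$. So suppose that $x$ is isolated. If $y$ has a non-neighbour $z$ in its
component, take a universal vertex $c$ of that component; then $xycz$ is an induced
path in $G_r+xy$. If instead $y$ is universal, it is still universal in $G_r+xy$. An
induced $P_4$ would then avoid $y$ and be present in $G_r$, so there is none. This
proves (ii) for $G_r$. It also proves (i) for $G_{r+1}$, since an edge added inside a
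component leaves universal vertices universal.

In (iii), at every earlier time $v$ was isolated and the component of $w$ was a
connected subgraph of the present star, so $w$ was universal. By (ii), $vw$ would have
been accepted had it been offered.
\end{proof}

Call a component of $G_r$ \emph{clean} if it is a star and its edges are the only pairs
of its vertices among $e_1,\dots,e_r$. Let $\Gamma$ be the graph with edges
$e_1,\dots,e_m$. Let $T$ be the number of triangles in $\Gamma$, and let $L$ be its
maximum degree plus one. Put $b=\lceil100\log n\rceil$.

\begin{lemma}\label{lem:triangles}
For every $r\le m$, each component of $G_r$ has at most $L$ vertices, and all but at
most $T$ components are clean. Moreover $T=\OP(\log^3n)$, and $L\le b$ w.h.p.
\end{lemma}

\begin{proof}
Let $c$ be a universal vertex of a component $C$ of $G_r$. It is adjacent in $\Gamma$
to the rest of $C$, so $|C|\le L$. If $C$ is not clean, then some pair $xy$ of vertices
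of $C-c$ has been offered, and $cxy$ is a triangle of $\Gamma$. Different components
give different triangles.

Any $k$ given pairs all lie in $\Gamma$ with probability at most $p^k$, where
$p=m/N\le17(\log n)/n$. Hence $\E T\le(np)^3=O(\log^3n)$, and
\[
\Pr(L>b)\le n\binom nb p^b\le n\left(\frac{enp}{b}\right)^b\le n2^{-b}\to0.\qedhere
\]
\end{proof}

Thus, at every time $r\le m$, the components that are not clean contain at most
\[
R:=LT=\OP(\log^4n)
\]
vertices in total.

\subsection{A clock that makes the drift linear}

Let $I_r$ be the number of isolated vertices of $G_r$. For $\ell\ge1$, let $W_{\ell,r}$
be the number of its components with more than $\ell$ vertices. Set
\[
X_r=(I_r,W_{1,r},W_{2,r},\dots),\qquad
h_r=\frac{I_r}{N-r},\qquad U_r=\sum_{j<r}h_j .
\]
The sum $U_r$ is our clock. Its increments satisfy $0\le h_r\le3/n$ for $r\le m$.

We write $\|\cdot\|$ for the supremum norm on sequences, and define a linear map $B$ by
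\[
B(i,w_1,w_2,\dots)=
\bigl(-i-2w_1+w_2,\ \tfrac12i,\ 2(w_1-w_2),\ w_2-w_3,\ w_3-w_4,\ \dots\bigr).
\]
Clearly $\|Bz\|\le4\|z\|$. Let $x(u)=(i(u),w_1(u),w_2(u),\dots)$, where
\begin{equation}\label{eq:solution}
i(u)=\Bigl(1-\frac{u^2}2\Bigr)e^{-u},\quad
w_1(u)=\Bigl(\frac u2+\frac{u^2}4\Bigr)e^{-u},\quad
w_\ell(u)=\frac{u^\ell}{\ell!}e^{-u}\ \ (\ell\ge2).
\end{equation}
Differentiating each coordinate shows that $x'=Bx$, and $x(0)=(1,0,0,\dots)$. For
$u\ge0$ we have $\|x(u)\|\le1$, and hence $\|x'(u)\|\le4$ and $\|x''(u)\|\le16$. Also
$i(\sqrt2)=0$ and $\rho_\ell=w_\ell(\sqrt2)-w_{\ell+1}(\sqrt2)$ for all $\ell\ge1$.
Finally, for $0\le u\le2$,
\begin{equation}\label{eq:lower}
-i'(u)=\Bigl(1+u-\frac{u^2}2\Bigr)e^{-u}\ge e^{-2},\qquad
i(u)+w_1(u)=\Bigl(1+\frac u2-\frac{u^2}4\Bigr)e^{-u}\ge e^{-2}.
\end{equation}

\begin{lemma}\label{lem:drift}
For every $r<m$,
\[
\bigl\|\E[X_{r+1}-X_r\mid\mathcal F_r]-h_rBX_r\bigr\|\le(R+1)h_r .
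\]
\end{lemma}

\begin{proof}
We drop the index $r$ from $I$ and $W_\ell$. By Lemma~\ref{lem:structure}(ii), $X$
changes only when an isolated vertex is joined to another component. If that component
has $\ell$ vertices, then $W_\ell$ increases by one, $I$ decreases by two if $\ell=1$
and by one otherwise, and no other coordinate changes. Let $J_\ell$ be the number of
unoffered acceptable pairs with this effect. Then
\[
\E[X_{r+1}-X_r\mid\mathcal F_r]
=\frac1{N-r}\Bigl(-2J_1-\sum_{\ell\ge2}J_\ell,\ J_1,\ J_2,\ \dots\Bigr).
\]
For $\ell\ge2$ there are $W_{\ell-1}-W_\ell$ components with $\ell$ vertices.
Lemma~\ref{lem:structure}(ii) and (iii) give
\[
J_1=\tfrac12I(I-1),\qquad J_2=2I(W_1-W_2).
\]
They also show that a star with $\ell\ge3$ vertices contributes exactly $I$ to
$J_\ell$. A component $C$ that is not a star contributes between $0$ and $I|C|$, and it
is not clean. Therefore
\[
\sum_{\ell\ge3}\bigl|J_\ell-I(W_{\ell-1}-W_\ell)\bigr|\le IR .
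\]
Since $\sum_{\ell\ge3}(W_{\ell-1}-W_\ell)=W_2$, substituting these values proves the
lemma.
\end{proof}

\begin{pro}\label{pro:track}
W.h.p.\ $U_m\le3/2$. Moreover,
\[
\max_{r\le m}\|X_r-nx(U_r)\|=\OP(\sqrt n).
\]
\end{pro}

\begin{proof}
Put $\Delta_j=X_{j+1}-X_j$, and define
\[
M_r=\sum_{j<r}\bigl(\Delta_j-\E[\Delta_j\mid\mathcal F_j]\bigr),\qquad
M^*=\max_{r\le m}\|M_r\|.
\]
Each non-zero $\Delta_j$ uses up an isolated vertex, so there are at most $n$ of them.
The squares of the coordinates of each sum to at most $5$. Write $(k)$ for the $k$th
coordinate. Doob's inequality and the orthogonality of martingale increments give
\[
\E(M^*)^2\le\sum_k\E\max_{r\le m}M_r(k)^2\le4\sum_k\E M_m(k)^2
\le4\,\E\sum_{j<m}\sum_k\Delta_j(k)^2\le20n .
\]

Let $Z_r=X_r-nx(U_r)$, so that $Z_0=0$. By Taylor's theorem, for $j<m$,
\[
\|nx(U_{j+1})-nx(U_j)-nh_jBx(U_j)\|\le8nh_j^2\le24h_j .
\]
Together with Lemma~\ref{lem:drift}, this yields, for every outcome and every $r\le m$,
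\[
\|Z_r\|\le M^*+(R+25)U_r+4\sum_{j<r}h_j\|Z_j\| .
\]
Lemma~\ref{lem:gronwall} now shows that
\begin{equation}\label{eq:delta}
\|Z_r\|\le\delta:=e^8(M^*+2R+50)\qquad\text{whenever $r\le m$ and $U_r\le2$.}
\end{equation}
Note that $\delta=\OP(\sqrt n)$.

It remains to bound the clock. If $U_m>3/2$, then $U_r\in[3/2,2]$ for some $r\le m$,
because the increments are at most $3/n$. As $i$ decreases on $[0,2]$,
\eqref{eq:delta} gives
\[
0\le I_r\le n\,i(3/2)+\delta=-\tfrac18e^{-3/2}n+\delta .
\]
This has probability tending to $0$. So w.h.p.\ $U_m\le3/2$, and then
\eqref{eq:delta} applies to every $r\le m$.
\end{proof}

\subsection{Disappearance of the isolated vertices}

\begin{pro}\label{pro:end}
W.h.p.\ $I_m=0$. Moreover, $\|X_m-nx(\sqrt2)\|=\OP(\sqrt n)$.
\end{pro}

\begin{proof}
Let $A_r$ be the number of star components of $G_r$, including isolated vertices. By
Lemma~\ref{lem:triangles}, $A_r\ge I_r+W_{1,r}-T$ for $r\le m$. Since $e^{-2}>1/8$,
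Proposition~\ref{pro:track} and \eqref{eq:lower} show that w.h.p.
\begin{equation}\label{eq:stars}
A_r\ge n/8+1\qquad\text{for all $r\le m$.}
\end{equation}
Fix a vertex $v$. If $v$ is isolated in $G_r$ and $A_r\ge n/8+1$, then by
Lemma~\ref{lem:structure}(ii) and (iii) at least $n/8$ unoffered acceptable pairs
contain $v$. Given $\mathcal F_r$, the next pair is one of these with probability at
least $n/(8N)\ge1/(4n)$. By induction on $r$,
\[
\Pr\bigl(\text{$v$ is isolated in $G_r$, and $A_j\ge n/8+1$ for all $j<r$}\bigr)
\le\Bigl(1-\frac1{4n}\Bigr)^r .
\]
For $r=m$ the bound is at most $n^{-2}$. A union bound over $v$ and \eqref{eq:stars}
give $I_m=0$ w.h.p.

Suppose that $I_m=0$ and $U_m\le3/2$. Then $|i(U_m)|\le\delta/n$ by \eqref{eq:delta}.
Since $i(\sqrt2)=0$, \eqref{eq:lower} gives $|U_m-\sqrt2|\le e^2\delta/n$. As
$\|x'\|\le4$, we conclude that $\|X_m-nx(\sqrt2)\|\le(1+4e^2)\delta$.
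\end{proof}

\section{From clean stars to terminal components}\label{sec:terminal}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $I_m>0$, let $\mathcal S_n$ be empty. Then (ii) is vacuous, and this case does not
affect (i) or (iii), since its probability tends to $0$. If $I_m=0$, let $\mathcal S_n$
be the family of clean components of $G_m$. By Lemma~\ref{lem:structure}(ii), no pair
joining two components is accepted after step $m$. So the components of $G_N$ have the
same vertex sets as those of $G_m$.

The graph $G_m$ has $W_{\ell,m}-W_{\ell+1,m}$ components with $\ell+1$ vertices, and
all but at most $T$ of them are clean. Hence
\[
\sup_{\ell\ge1}|Y_\ell-\rho_\ell n|\le2\|X_m-nx(\sqrt2)\|+T,
\qquad
\sum_{C\in\mathcal E_n}|C|^q\le TL^q .
\]
Proposition~\ref{pro:end} and Lemma~\ref{lem:triangles} give (i) and (iii).

For (ii), let $S\in\mathcal S_n$ have centre $c$, taking the smaller vertex if
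$S\cong K_2$. The vertex $c$ stays universal, so it never lies in an induced $P_4$. A
pair of leaves is therefore accepted exactly when it creates no induced $P_4$ among the
leaves. As $S$ is clean, no pair of its leaves has been offered by step $m$. So the
leaves undergo a complete induced-$P_4$-free process, driven by the order in which
their pairs arrive. Given $\mathcal F_m$, these orders are uniform and are independent
for different stars, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:additive}]
Put $\mu_\ell=\E\phi(\mathcal H_\ell)$, so that $|\mu_\ell|\le a(\ell+1)^q$. Since
$0\le\rho_\ell\le2^{\ell/2}/\ell!$, the series $\sum_\ell\rho_\ell\mu_\ell$ converges
absolutely, and its terms with $\ell\ge b$ sum to $o(1/n)$. By
Theorem~\ref{thm:main}(iii), the components in $\mathcal E_n$ contribute
$\OP((\log n)^{q+3})$.

The event $L\le b$ belongs to $\mathcal F_m$ and holds w.h.p. On this event,
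Theorem~\ref{thm:main}(ii) shows that $\sum_{S\in\mathcal S_n}\phi(D_S)$ has
conditional mean $\sum_{\ell<b}Y_\ell\mu_\ell$ and conditional variance at most
$na^2b^{2q}$, given $\mathcal F_m$. By Chebyshev's inequality and
Theorem~\ref{thm:main}(i),
\[
\sum_{S\in\mathcal S_n}\phi(D_S)=\sum_{\ell<b}Y_\ell\mu_\ell+\OP(\sqrt n\,b^q)
=n\sum_{\ell<b}\rho_\ell\mu_\ell+\OP(\sqrt n\,b^{q+1}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:edges}]
Apply Theorem~\ref{thm:additive} to $\phi(D)=e(D)$ with $q=2$. We have
$e(\mathcal H_\ell)=\ell+e(\mathcal G_\ell)$, and \eqref{eq:solution} gives
\[
\sum_{\ell\ge1}\ell\rho_\ell=\sum_{\ell\ge1}w_\ell(\sqrt2)
=1-\frac{1+\sqrt2}{2}\,e^{-\sqrt2}>0.\qedhere
\]
\end{proof}

\begin{remark}
The remaining theorem of \cite{LSY}, Theorem~2.2 there, concerns the auxiliary process
that ignores all pairs of two non-isolated vertices. We did not need it, but it follows
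as well. Lemma~\ref{lem:structure} holds for that process, and hence so does all of
Section~\ref{sec:evolution}. Its components are stars and stop changing once $I_r=0$,
so Proposition~\ref{pro:end} gives the terminal densities $\rho_\ell$. For fixed $s_0$,
Proposition~\ref{pro:track} gives $U_{r+1}-U_r=\frac2n(i(U_r)+\oP(1))$ uniformly for
$r\le s_0n/2$. This is Euler's scheme for $\dot u=i(u)$, $u(0)=0$, so
Lemma~\ref{lem:gronwall} gives $U_r=u(2r/n)+\oP(1)$ uniformly in the same range. By the
chain rule, $(i,w_1,w_1-w_2)$ evaluated at $u(s)$ solves the system of differential
equations in that theorem.
\end{remark}

\section*{Declaration on the use of AI}
The proof and the text of this paper were produced by an AI model.

\end{document}
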